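\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{informal}{Informal Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtcolorbox{algorithm}[1]{adjusted title={#1},fonttitle=\bfseries}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dif}{\,\mathrm{d}}

\title{Random-Order Contention Resolution for Bundles with Substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Customers arrive in a uniformly random order. Each independently requests at most one bundle of at most $L$ resources, and each resource is requested at most once in expectation. We must accept or reject requests immediately, keeping the accepted bundles disjoint. With what probability can we promise to accept every request? This is the random-element contention resolution problem of Ma, MacRury, and Zhang, which underlies network revenue management and online combinatorial auctions. For every $L\ge80$, we give a polynomial-time algorithm with guarantee $(1-\ee^{-L})/L$. When $L$ is a prime power, not even an offline algorithm can guarantee $1/L$, so the bound is optimal up to an exponentially small term. As an application, we obtain the same ratio for the prophet secretary problem in combinatorial auctions with bundles of size at most $L$.
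\end{abstract}

\section{Introduction}

Fifteen years ago, Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ} introduced contention resolution schemes for rounding fractional solutions of packing problems. Elements become active independently, and the scheme keeps a feasible subset that contains each active element with a guaranteed probability. Online versions followed, for adversarial order~\cite{FSZ} and for random order~\cite{AW,LS}. If every element uses at most $L$ unit resources, the baseline guarantees in these two orders are $\frac1{L+1}$ and $\frac{1-\ee^{-L}}{L}$, by the arguments of Ezra et al.~\cite{EFGT} and Brubach et al.~\cite{BGMS}.

Independence fails in two central applications. A traveler chooses one of several itineraries, and a bidder receives one of several bundles. Ma, MacRury, and Zhang~\cite{MMZ} captured such \emph{substitution} by letting the elements come in independent batches, with at most one active element per batch. For adversarial order, they obtained the guarantee $\frac1{L+1}$ and proved it optimal when $L$ is a prime power. For random order, they showed that $\frac1{L+1}$ can be beaten, while their affine-plane construction limits even offline schemes to less than $\frac1L$.

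Where between $\frac1{L+1}$ and $\frac1L$ does the answer for random order lie? In particular, can the baseline $\frac{1-\ee^{-L}}{L}$ be recovered under substitution? Marinkovic, Soto, and Verdugo~\cite{MSV} obtained this ratio for auctions with identically distributed buyers. To our knowledge, it was not known for general customers for any $L\ge2$.

\subsection{Conceptual Contribution}

We answer both questions for all $L\ge80$, the first up to an exponentially small term and for prime powers $L$. We start with the obstacle.

Give each customer a uniform arrival time in $[0,1]$, and fix a request $e$. Suppose that customer $j$ makes a request in conflict with $e$ with probability $y_j$, so that $\sum_jy_j\le L$. No conflict appears before time $t$ with probability $\prod_j(1-y_jt)$. This can be as small as $(1-t)^L$, whose integral is $\frac1{L+1}$. We would like to replace each factor by its Poisson counterpart $\ee^{-y_jt}$.

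The usual remedy is attenuation~\cite{LS}: a request $f$ that arrives at time $t$ is considered only with probability $\ee^{-a_ft}$. Write $x_f$ for the probability of $f$. By Jensen's inequality, customer $j$ then contributes a factor of at least $\ee^{-y_jt}$ whenever the following \emph{harmonic condition} holds:
\begin{equation}\label{eq:harmonic}
 \sum_{\text{requests $f$ of $j$ in conflict with $e$}}\frac{x_f}{a_f}\le1~.
\end{equation}
Without substitution, the sum has one term and we may take $a_f=x_f$. The request can afford this because it does not compete with itself. With substitution, a customer may spread its probability over many tiny requests, none of which has such a margin. Setting $a_f=1$ everywhere satisfies \eqref{eq:harmonic} but brings the analysis back to $\frac1{L+1}$.

Our main observation is that the geometry of bundles supplies the margin in the hardest case. If the competitors of $e$ also conflict with one another, then the bundles of each customer must overlap among themselves, by enough to give \eqref{eq:harmonic}. If they do not, then the conflict graph has induced paths of length two. Along such a path, one request can eliminate a competitor of another.

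\subsection{Technical Contribution}

\begin{informal}[Theorems~\ref{thm:main} and~\ref{thm:upper}]
For $L\ge80$, an attenuated greedy algorithm accepts each request with conditional probability at least $\frac{1-\ee^{-L}}{L}$. If $L$ is also a prime power, this is within $\frac{\ee^{-L}}{L}$ of the best offline guarantee.
\end{informal}

For such $L$, seeing all requests in advance is therefore worth almost nothing over a random order in the worst case. The table summarizes the bounds under substitution. The upper bounds assume that $L$ is a prime power.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lccc}
\toprule
 & Earlier guarantee~\cite{MMZ} & This paper ($L\ge80$) & Upper bound~\cite{MMZ}\\
\midrule
Adversarial order & $\frac1{L+1}$ & -- & $\frac1{L+1}$\\
Random order or offline & $>\frac1{L+1}$ & $\frac{1-\ee^{-L}}L$ & $\frac{1-(L+1)^{-(L+1)}}L$\\
\bottomrule
\end{tabular}
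\end{center}

\paragraph{A Harmonic Fisher Inequality.}
The slack of a request is $L$ minus the total probability of its competitors. Lemma~\ref{lem:fisher} bounds a weighted sum of the reciprocal slacks of one customer. It is a statement about inner products of incidence vectors, in the spirit of Bose's proof of Fisher's inequality~\cite{Bose}. We use it to show that \eqref{eq:harmonic} is stable: the loss caused by non-conflicting pairs of competitors carries a factor of order $\frac1L$.

\paragraph{Sharing the Gain from Blocked Competitors.}
Attenuating according to slack, and counting the event that the only competitor is itself blocked, are ideas of Pollner et al.~\cite{PRSW}, developed further in~\cite{MMG,MMZ}. In our setting, the request that bears the loss above need not be the one that gains from blocking. We therefore let each request spend part of its gain on extra attenuation. A charging argument shows that every loss is covered by the request itself or by its neighbors. The gains carry no factor $\frac1L$, so they prevail once $L$ is large.

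\paragraph{Application.}
Corollary~\ref{cor:auction} extends the ratio $\frac{1-\ee^{-L}}L$ of~\cite{MSV} from identical buyers to arbitrary independent buyers in random order, for $L\ge80$.

\subsection{Future Directions}

\paragraph{Small Bundles.}
Our proof does not cover $2\le L<80$. We have not optimized the threshold, but the smallest values of $L$ appear to need a different argument.

\paragraph{The Exact Value.}
A gap of less than $\ee^{-L}/L$ remains for prime powers $L\ge80$. When no affine plane of order $L$ exists, we do not know whether $\frac1L$ can be exceeded.

\subsection{Other Related Work}

\paragraph{Revenue Management and Auctions.}
Ma et al.~\cite{MRST} gave a $\frac1{L+1}$-approximation for network revenue management. Correa et al.~\cite{CCFPW} obtained the same ratio for online auctions using item prices.

\paragraph{Independent Elements.}
Without substitution, the random-order baseline can be improved~\cite{MMZ}. The case of graph matchings is studied in~\cite{PRSW,MMG,MMN}. MacRury, Nuti, and Vondr\'ak~\cite{MNV} recently proved both baselines for matchoids, and extended the adversarial-order one to batches.

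\section{Preliminaries}

Let $z^+=\max\{z,0\}$. For a vector $x$ and a set $S$ of coordinates, let $x(S)=\sum_{k\in S}x_k$. For $a\ge0$ and $t\in[0,1]$, define
\[
 \varphi(a,t)=\int_0^t\ee^{-a\tau}\dif\tau~.
\]
Since $-\partial_a\varphi(a,t)=\int_0^t\tau\ee^{-a\tau}\dif\tau$, we have for $0\le a\le a'$:
\begin{equation}\label{eq:phi}
 (a'-a)\,\frac{t^2}2\,\ee^{-a't}\;\le\;\varphi(a,t)-\varphi(a',t)\;\le\;(a'-a)\,\frac{t^2}2~.
\end{equation}
We will often use $\ee^{-at}\ge(1-t)^a$. For $t,t'\in[0,1)$ and $p,p'\ge0$ with $p+p'\le1$, the weighted AM--GM inequality gives
\begin{equation}\label{eq:amgm}
 1-pt-p't'\ge(1-t)^p(1-t')^{p'}~.
\end{equation}
Finally, for $m>0$:
\begin{equation}\label{eq:integrals}
 \int_0^1\frac{t^2}2\,\ee^{-mt}\dif t\le\frac1{m^3}~,\qquad
 \int_0^1\frac{t^2}2(1-t)^m\dif t=\frac1{(m+1)(m+2)(m+3)}\ge\frac1{(m+2)^3}~.
\end{equation}

\section{Model of Contention Resolution with Substitution}

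There are $n$ customers and finitely many resources, each available in one unit. Customer $i$ has a finite set $E_i$ of possible \emph{requests}. These sets are disjoint, and their union is $E$. A request $e$ has a probability $x_e>0$ and a bundle $A_e$ of resources with $1\le|A_e|\le L$. Different requests may have the same bundle. We assume that
\[
 x(E_i)\le1\quad\text{for every customer $i$}~,\qquad
 \sum_{e:\,r\in A_e}x_e\le1\quad\text{for every resource $r$}~.
\]
Independently of the others, customer $i$ makes at most one request, which is $e\in E_i$ with probability $x_e$.

The algorithm knows the instance. It sees the customers and their requests in a uniformly random order, and must decide on each request at once. The accepted bundles must be pairwise disjoint. The algorithm is \emph{$c$-selectable} if every request $e$ is accepted with probability at least $c$, conditioned on being made.

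We assume that the customers have independent uniform arrival times in $[0,1]$. The algorithm can generate these by sorting $n$ uniform samples and assigning them in order of arrival.

\begin{definition}[Conflicts, Slacks, and Wedges]
Two requests \emph{conflict}, written $e\sim f$, if they belong to different customers and their bundles intersect. Let $N(e)=\{f:f\sim e\}$. The \emph{degree} and the \emph{slack} of $e$ are
\[
 d_e=x(N(e))~,\qquad s_e=L-d_e~.
\]
A \emph{wedge} is an ordered triple $(e,f,g)$ of requests of three different customers with $e\sim f$, $f\sim g$, and $e\not\sim g$. The \emph{wedge weight} of $e$ is
\[
 \omega_e=\sum_{f,g\,:\,(e,f,g)\text{ is a wedge}}x_fx_g~.
\]
\end{definition}

We include the upper bound for completeness. The use of affine planes is due to Ma, MacRury, and Zhang~\cite{MMZ}.

\begin{example}[Affine Plane]\label{ex:plane}
Let $L$ be a prime power, and let the resources be the points of $\mathbb F_L^2$. There is one customer for each of the $L+1$ directions. It requests each of the $L$ lines in its direction with probability $\frac1{L+1}$. Every line has $L$ points and every point lies on $L+1$ lines, so this is a valid instance.
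\end{example}

\begin{theorem}\label{thm:upper}
If $L$ is a prime power, every $c$-selectable algorithm, even an offline one, has $c\le\frac1L\big(1-(L+1)^{-(L+1)}\big)$.
\end{theorem}

\begin{proof}
In Example~\ref{ex:plane}, lines of different directions meet, so at most one request is accepted. With probability $(L+1)^{-(L+1)}$ there is no request. On the other hand, the expected number of accepted requests is at least $c\cdot x(E)=cL$.
\end{proof}

\section{A Harmonic Fisher Inequality}

The slack of a request accounts for all of its overlaps that are not already counted as conflicts.

\begin{lemma}\label{lem:slack}
For every request $f$ and every $F\subseteq E$:
\[
 \sum_{g\in F}x_g\,|A_f\cap A_g|\;\le\;x(F\cap N(f))+s_f~.
\]
In particular, $s_f>0$.
\end{lemma}

\begin{proof}
The resource constraints give $\sum_{g\in E}x_g|A_f\cap A_g|\le|A_f|\le L$. Subtracting $d_f$ yields
\[
 \sum_{g\in E}x_g\big(|A_f\cap A_g|-\mathbf 1_{g\sim f}\big)\le s_f~.
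\]
All terms are non-negative, so we may restrict the sum to $F$. Taking $F=\{f\}$ gives $s_f\ge x_f>0$.
\end{proof}

\begin{lemma}[Harmonic Fisher Inequality]\label{lem:fisher}
Let $B$ be a set of requests of a single customer. For every real vector $\xi$ indexed by the resources:
\[
 \sum_{f\in B}\frac{x_f}{s_f}\,\xi(A_f)^2\;\le\;\sum_r\xi_r^2~.
\]
\end{lemma}

\begin{proof}
Let $\ell_r=\sum_{f\in B:\,r\in A_f}x_f$. Requests in $B$ do not conflict with one another, so Lemma~\ref{lem:slack} with $F=B$ gives $\ell(A_f)\le s_f$ for $f\in B$. By Cauchy--Schwarz,
\[
 \xi(A_f)^2\le\ell(A_f)\sum_{r\in A_f}\frac{\xi_r^2}{\ell_r}\le s_f\sum_{r\in A_f}\frac{\xi_r^2}{\ell_r}~.
\]
Multiply by $x_f/s_f$ and sum over $f\in B$. The coefficient of $\xi_r^2$ on the right is $1$ if $\ell_r>0$, and $0$ otherwise.
\end{proof}

\section{Wedge-Attenuated Greedy Algorithm}

\begin{algorithm}{Wedge-Attenuated Greedy Algorithm}
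For every request $e$, compute the rate
\[
 a_e=s_e+\min\Big\{1,\;\frac{\omega_e}{16L}\Big\}~.
\]
When request $e$ arrives at time $t$:
\begin{enumerate}
\item Declare it an \emph{attempt} with probability $\ee^{-a_et}$, using fresh randomness.
\item Accept it if it is an attempt and all resources in $A_e$ are unused.
\end{enumerate}
\end{algorithm}

The rates can be computed in polynomial time by enumerating triples of requests. By definition,
\begin{equation}\label{eq:rate}
 L\le a_e+d_e\le L+1\qquad\text{for every request $e$}~.
\end{equation}

\begin{theorem}\label{thm:main}
For every $L\ge80$, Wedge-Attenuated Greedy is $\frac{1-\ee^{-L}}L$-selectable.
\end{theorem}

For the rest of the section, fix $L\ge80$ and a request $e$. For each customer $j$, let
\[
 F_j=N(e)\cap E_j~,\qquad y_j=x(F_j)\le1~.
\]
Sums and products over $j$ range over the customers with $F_j\ne\emptyset$, so $\sum_jy_j=d_e$. For $f\in F_j$, we also write $y_f=y_j$. The probability that customer $j$ makes no attempt in $N(e)$ before time $t$ is
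\[
 R_j(t)=1-\sum_{f\in F_j}x_f\,\varphi(a_f,t)~.
\]

\subsection{Gain from Blocked Competitors}

\begin{lemma}\label{lem:wedge}
Conditioned on being made, request $e$ is accepted with probability at least
\[
 \int_0^1\ee^{-a_et}\prod_jR_j(t)\dif t+\frac{\omega_e}{6(L+2)^3}~.
\]
\end{lemma}

\begin{proof}
Condition further on $e$ being an attempt at time $t$. If no attempt in $N(e)$ precedes it, then $e$ is accepted. This gives the first term.

For each wedge $(e,f,g)$, consider the following event:
\begin{itemize}
\item $f$ and $g$ are attempts, at times $t_1$ and $t_2$ respectively, with $t_2<t_1<t$; and
\item no customer outside the wedge makes an attempt in $N(e)$ before $t$, or an attempt in $N(f)\cup N(g)$ before $t_2$.
\end{itemize}
On this event, $g$ is accepted, and hence $f$ is rejected. Since $f$ is the only attempt in $N(e)$ before $t$, request $e$ is accepted. The outcome determines $f$, as that unique attempt, and also $g$, as the earliest attempt in $N(f)$. These events are therefore disjoint from one another and from the event in the first paragraph.

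For a customer outside the wedge, let $p$ and $p'$ be the probabilities that its request lies in $N(e)$ and in $(N(f)\cup N(g))\setminus N(e)$. It satisfies the second condition with probability at least $1-pt-p't_2$. By independence and \eqref{eq:amgm}, the second condition holds with probability at least
\[
 (1-t)^{d_e}(1-t_2)^{d_f+d_g}\ge(1-t)^{d_e}(1-t_1)^{d_f}(1-t_2)^{d_g}~.
\]
Multiply by the density $\ee^{-a_et}\cdot x_f\ee^{-a_ft_1}\cdot x_g\ee^{-a_gt_2}$ of the three attempts. By \eqref{eq:rate}, the wedge contributes at least
\[
 x_fx_g\iiint_{0<t_2<t_1<t<1}\big((1-t)(1-t_1)(1-t_2)\big)^{L+1}\dif t_2\dif t_1\dif t
 =\frac{x_fx_g}{6(L+2)^3}~.\qedhere
\]
\end{proof}

\subsection{Stability of the Harmonic Condition}

We now measure how far the neighborhood of $e$ is from that of a line in Example~\ref{ex:plane}. Let $M=\max\{d_e,L-2\}$. Define the \emph{defect} of $f\in N(e)$ as
\[
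 \delta_f=M-y_f-x(N(e)\cap N(f))~.
\]
Since $x(N(e)\cap N(f))\le d_e-y_f$, we have $0\le\delta_f\le L$. When $M=d_e$, the defect is the total probability of the requests in $N(e)$ that neither conflict with $f$ nor belong to its customer. Further, let
\[
 b_f=s_f+\frac{\delta_f}L\in(0,L+1]~,\qquad v_f=\frac{(b_f-y_f)^2}{b_f}~.
\]
For each customer $j$, define
\[
 H_j=\sum_{f\in F_j}\frac{x_f}{b_f}~,\qquad
 \Delta_j=\sum_{f\in F_j}x_f\delta_f~,\qquad
 \Gamma_j=\sum_{f\in F_j}x_fv_f+y_j^2(1-H_j)^+~,
\]
and let $\Delta=\sum_j\Delta_j$ and $\Gamma=\sum_j\Gamma_j$. Here $H_j$ is the left-hand side of \eqref{eq:harmonic} for the rates $b_f$, and $\Gamma_j\ge0$ will turn out to be a gain. In Example~\ref{ex:plane}, $H_j=1$ and $\Delta_j=\Gamma_j=0$.

\begin{lemma}\label{lem:stable}
For every $j$, we have $\displaystyle H_j\le1+\frac{\Gamma+L\Delta_j}{(L-3)^2}$.
\end{lemma}

\begin{proof}
Expanding $v_f=b_f-2y_f+y_f^2/b_f$, we get for every customer $k$:
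\begin{equation}\label{eq:net}
 \sum_{f\in F_k}x_f(s_f-y_k)\le\sum_{f\in F_k}x_f(b_f-y_k)
 =\sum_{f\in F_k}x_fv_f+y_k^2(1-H_k)\le\Gamma_k~.
\end{equation}

Let $F=N(e)\setminus F_j$ and $D=M-y_j$. Then $x(F)\le D$ and $D\ge L-3$. Consider the load vector $\xi_r=\sum_{g\in F:\,r\in A_g}x_g$. Each $g\in F$ has $x(F\cap N(g))\le x(F)-y_g$. Hence, by Lemma~\ref{lem:slack} and \eqref{eq:net},
\[
 \sum_r\xi_r^2=\sum_{g\in F}x_g\sum_{h\in F}x_h|A_g\cap A_h|
 \le\sum_{g\in F}x_g\big(x(F)-y_g+s_g\big)\le D^2+\Gamma~.
\]
For $f\in F_j$, we have $\xi(A_f)\ge x(N(e)\cap N(f))=D-\delta_f\ge0$. Lemma~\ref{lem:fisher} with $B=F_j$ now gives
\[
 \sum_{f\in F_j}x_f\,\frac{(D-\delta_f)^2}{s_f}\le D^2+\Gamma~.
\]
Finally, by Cauchy--Schwarz,
\[
 \frac{D^2}{b_f}=\frac{\big((D-\delta_f)+\delta_f\big)^2}{s_f+\delta_f/L}
 \le\frac{(D-\delta_f)^2}{s_f}+L\delta_f~.
\]
Multiplying by $x_f$ and summing over $F_j$ yields $D^2H_j\le D^2+\Gamma+L\Delta_j$.
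\end{proof}

\subsection{Charging the Defects}

The next lemma charges the total defect to three sources: the quantity $\Gamma$, the wedges at $e$, and the extra attenuation of the neighbors of $e$.

\begin{lemma}\label{lem:charge}
There are numbers $\theta_f\in[0,6]$ for $f\in N(e)$ such that:
\begin{enumerate}
\item if $\theta_f>0$, then $s_f\le6$ and $a_f\ge s_f+\theta_f/20$; and
\item $\Delta\le\Theta+3\Gamma+3\omega_e$, where $\Theta=\sum_{f\in N(e)}x_f\theta_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in N(e)$, let $o_f$ be the total probability of the requests $g$ for which $(e,f,g)$ is a wedge. By definition,
\begin{equation}\label{eq:budget}
 \sum_{f\in N(e)}x_f(v_f+o_f)\le\Gamma+\omega_e~.
\end{equation}
Every request in $N(f)$ lies in $N(e)$, completes such a wedge, or belongs to the customer of $e$. Therefore,
\[
 L-s_f=d_f\le(M-y_f-\delta_f)+o_f+1~.
\]
We also have $s_f\le b_f\le v_f+2y_f$. Together with $y_f\le1$, these give
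\begin{equation}\label{eq:defect}
 \delta_f\le v_f+o_f+2-(L-M)~.
\end{equation}

\medskip\noindent\emph{Case 1: $d_e\le L-2$.}
Then $L-M=2$, so $\Delta\le\Gamma+\omega_e$ by \eqref{eq:budget} and \eqref{eq:defect}. We take $\theta_f=0$ for all $f$.

\medskip\noindent\emph{Case 2: $d_e>L-2$.}
Then $M=d_e$. Call an ordered pair $(f,h)$ of requests in $N(e)$ \emph{compatible} if they belong to different customers and $f\not\sim h$. We have
\[
 \delta_f=\sum_{h:\,(f,h)\text{ compatible}}x_h~,\qquad
 \Delta=\sum_{(f,h)\text{ compatible}}x_fx_h~.
\]
Call $f$ \emph{loose} if $v_f+o_f>4$, and \emph{tight} otherwise. By \eqref{eq:defect}, a loose request has $\delta_f\le\frac32(v_f+o_f)$. The pairs with at least one loose member thus contribute at most
\[
 2\sum_{f\text{ loose}}x_f\delta_f\le3(\Gamma+\omega_e)
\]
to $\Delta$. Let $\theta_f=0$ if $f$ is loose. If $f$ is tight, let $\theta_f$ be the total probability of the tight requests compatible with it. The remaining pairs contribute exactly $\Theta$, which proves the second claim.

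A tight request $f$ has $\theta_f\le\delta_f\le6$ and $s_f\le v_f+2\le6$. Moreover,
\[
 x(N(e)\setminus N(f))=y_f+\delta_f\le7~.
\]
Hence, if $f$ and $h$ are tight and compatible, their common neighbors have total probability at least $d_e-14\ge L-16$. Each common neighbor $g$ forms a wedge $(f,g,h)$. It follows that $\omega_f\ge(L-16)\theta_f$. Since $L\ge80$ and $\theta_f\le6$,
\[
 a_f-s_f\ge\min\Big\{1,\;\frac{L-16}{16L}\,\theta_f\Big\}\ge\frac{\theta_f}{20}~.\qedhere
\]
\end{proof}

\subsection{Comparison with Poisson Arrivals}

Fix the numbers $\theta_f$ from Lemma~\ref{lem:charge}, and define
\[
 \Theta_j=\sum_{f\in F_j}x_f\theta_f~,\qquad
 U_j=\frac{\Delta_j}L+y_j^2(H_j-1)^+~,\qquad U=\sum_jU_j~.
\]

\begin{lemma}\label{lem:one}
For every $j$ and every $t\in[0,1]$:
\[
 R_j(t)\ge\ee^{-y_jt}+\frac{t^2}2\Big(\ee^{-(L+1)t}\,\Gamma_j+\ee^{-7t}\,\frac{\Theta_j}{20}\Big)-\frac{t^2}2\,U_j~.
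\]
\end{lemma}

\begin{proof}
We first pass from the rates $a_f$ to the rates $b_f$. Whenever $\theta_f>0$, Lemma~\ref{lem:charge} gives $s_f+\theta_f/20\le\min\{a_f,7\}$. Also, $a_f\ge s_f$ always holds. Two applications of \eqref{eq:phi} show that
\begin{equation}\label{eq:atob}
 \varphi(a_f,t)\le\varphi(s_f,t)-\frac{t^2}2\,\ee^{-7t}\,\frac{\theta_f}{20}
 \le\varphi(b_f,t)+\frac{t^2}2\Big(\frac{\delta_f}L-\ee^{-7t}\,\frac{\theta_f}{20}\Big)~.
\end{equation}

Write $y=y_j$. Both $b_f$ and $y$ lie in $[0,L+1]$, so Taylor's theorem gives
\[
 1-\ee^{-b_ft}\le1-\ee^{-yt}+(b_f-y)\,t\ee^{-yt}-(b_f-y)^2\,\frac{t^2}2\,\ee^{-(L+1)t}~.
\]
Multiply by $x_f/b_f$ and sum over $F_j$. Using $\sum_{f\in F_j}\frac{x_f}{b_f}(b_f-y)=y(1-H_j)$, we obtain
\[
 \sum_{f\in F_j}x_f\varphi(b_f,t)
 \le1-\ee^{-yt}+(H_j-1)\big(1-(1+yt)\ee^{-yt}\big)-\frac{t^2}2\,\ee^{-(L+1)t}\sum_{f\in F_j}x_fv_f~.
\]
The factor $1-(1+yt)\ee^{-yt}=\int_0^{yt}\tau\ee^{-\tau}\dif\tau$ lies between $\frac{y^2t^2}2\ee^{-(L+1)t}$ and $\frac{y^2t^2}2$. Use the upper estimate if $H_j\ge1$ and the lower one otherwise. In both cases,
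\[
 \sum_{f\in F_j}x_f\varphi(b_f,t)\le1-\ee^{-yt}+\frac{t^2}2\,y^2(H_j-1)^+-\frac{t^2}2\,\ee^{-(L+1)t}\,\Gamma_j~.
\]
Combining this with \eqref{eq:atob} proves the lemma.
\end{proof}

To multiply these estimates, we use the following elementary lemma, proved in Appendix~\ref{app:product}.

\begin{lemma}\label{lem:product}
Fix $t\in[0,1)$. Suppose that $R_j(t)\ge\ee^{-y_jt}+\alpha_j-\beta_j$ with $\alpha_j,\beta_j\ge0$ for every $j$. Then:
\[
 \prod_jR_j(t)\ge\ee^{-d_et}+(1-t)^{d_e}\sum_j\alpha_j-\ee^{-(d_e-1)t}\sum_j\beta_j~.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

Apply Lemma~\ref{lem:product} to the estimates of Lemma~\ref{lem:one}, and multiply by $\ee^{-a_et}$. By \eqref{eq:rate},
\[
 \ee^{-a_et}(1-t)^{d_e}\ge(1-t)^{L+1}~,\qquad \ee^{-a_et}\,\ee^{-(d_e-1)t}\le\ee^{-(L-1)t}~.
\]
Further, $a_e+d_e\le L+\frac{\omega_e}{16L}$. Therefore,
\[
 \ee^{-a_et}\prod_jR_j(t)\ge\ee^{-Lt}\Big(1-\frac{\omega_et}{16L}\Big)
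 +\frac{t^2}2\Big((1-t)^{2L+2}\,\Gamma+(1-t)^{L+8}\,\frac\Theta{20}-\ee^{-(L-1)t}\,U\Big)~.
\]
Integrate using \eqref{eq:integrals} and $\int_0^1t\ee^{-Lt}\dif t\le L^{-2}$. By Lemma~\ref{lem:wedge}, the conditional acceptance probability of $e$ is at least
\[
 \frac{1-\ee^{-L}}L
 +\underbrace{\Big(\frac1{6(L+2)^3}-\frac1{16L^3}\Big)\omega_e+\frac\Gamma{8(L+2)^3}+\frac\Theta{20(L+10)^3}}_{\text{gain}}
 -\underbrace{\frac U{(L-1)^3}}_{\text{loss}}~.
\]
It remains to compare the gain with the loss.

For $L\ge80$, we have $\big(\frac L{L+2}\big)^3\ge0.928$ and $\big(\frac L{L+10}\big)^3\ge0.7$. Thus,
\begin{equation}\label{eq:gain}
 L^3\cdot\text{gain}\;\ge\;0.092\,\omega_e+0.116\,\Gamma+0.035\,\Theta~.
\end{equation}

For the loss, use $y_j^2\le1$ and $\sum_jy_j^2\le d_e\le L$. Since $\big(\frac L{L-3}\big)^2\le1.08$,
\begin{align*}
 U&\le\frac\Delta L+\frac{L(\Gamma+\Delta)}{(L-3)^2}\tag{Lemma~\ref{lem:stable}}\\
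 &\le\frac{2.08\,\Delta+1.08\,\Gamma}{80}\tag{$L\ge80$}\\[.5ex]
 &\le0.078\,\omega_e+0.0915\,\Gamma+0.026\,\Theta~.\tag{Lemma~\ref{lem:charge}}
\end{align*}
As $\big(\frac L{L-1}\big)^3\le1.04$, we conclude that
\[
 L^3\cdot\text{loss}\;\le\;0.082\,\omega_e+0.096\,\Gamma+0.028\,\Theta~.
\]
The quantities $\omega_e$, $\Gamma$, and $\Theta$ are non-negative, and each coefficient is smaller than its counterpart in \eqref{eq:gain}. Hence the gain is at least the loss. \qed

\section{Application in Online Combinatorial Auctions}

Consider $n$ buyers and a set of items, with one copy of each. Buyer $i$ draws a valuation $w$ with probability $\pi_i(w)$, independently of the others, from a known distribution with finite support. Valuations are monotone, vanish on the empty set, and satisfy
\[
 w(S)=\max\{w(A):A\subseteq S,\ |A|\le L\}~.
\]
The buyers arrive in a uniformly random order. On arrival, a buyer reveals its valuation and irrevocably receives a set of unallocated items. The objective is the sum of the buyers' values.

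\begin{corollary}\label{cor:auction}
For $L\ge80$, there is an online algorithm whose expected welfare is at least $\frac{1-\ee^{-L}}L$ times the expected optimal offline welfare.
\end{corollary}

\begin{proof}
Consider the standard configuration relaxation, where $A$ ranges over the sets of $1$ to $L$ items:
\begin{align*}
 \text{maximize}\quad&\sum_{i,w,A}w(A)\,x_{i,w,A}\\
 \text{subject to}\quad&\sum_Ax_{i,w,A}\le\pi_i(w)&&\text{for all $i$ and $w$}~,\\
 &\sum_{i,w}\sum_{A\ni r}x_{i,w,A}\le1&&\text{for every item $r$}~,\\
 &x\ge0~.
\end{align*}
Some optimal offline allocation gives each buyer at most $L$ items. The probabilities that it gives $A$ to buyer $i$ with valuation $w$ form a feasible solution. The relaxation is therefore an upper bound on the expected optimum.

Take an optimal solution $x$, and regard each triple $(i,w,A)$ with $x_{i,w,A}>0$ as a request of customer $i$ for bundle $A$. When buyer $i$ reveals $w$, generate at most one request, choosing $(i,w,A)$ with probability $x_{i,w,A}/\pi_i(w)$. This is an instance of our model. Run Wedge-Attenuated Greedy and allocate the accepted bundles. By Theorem~\ref{thm:main}, request $(i,w,A)$ is accepted with probability at least $\frac{1-\ee^{-L}}L\,x_{i,w,A}$. The claim follows by linearity of expectation.
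\end{proof}

\section{Discussion}

\paragraph{Tightness of the Relaxation.}
The proof of Corollary~\ref{cor:auction} competes with the configuration relaxation. Give each requested line in Example~\ref{ex:plane} value $1$. The relaxation then has value $L$, while no allocation has welfare above $1$. For prime powers $L$, a ratio above $\frac1L$ against the offline optimum would thus require a stronger relaxation.

\paragraph{Loads in Place of Sizes.}
Bundle sizes and resource constraints enter the proof of Theorem~\ref{thm:main} only through the inequality $\sum_gx_g|A_f\cap A_g|\le L$ in Lemma~\ref{lem:slack}. The theorem therefore holds for any real $L\ge80$ that bounds, for every bundle, the total expected demand for its resources.

\appendix

\section{Deferred Proof of Lemma~\ref{lem:product}}\label{app:product}

Write $R_j=R_j(t)$, $m_j=\ee^{-y_jt}$, and $\underline R_j=\min\{R_j,m_j\}$. Let $q=(1-t)^{d_e}$ and $p=\ee^{-(d_e-1)t}$, so that $0\le q\le p$. Since $\varphi(a,t)\le t$, inequality \eqref{eq:amgm} gives $R_j\ge1-y_jt\ge(1-t)^{y_j}$. The same lower bound holds for $m_j$. Hence, for every $j$,
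\[
 \prod_{k\ne j}\underline R_k\ge q~,\qquad\prod_{k\ne j}m_k=\ee^{-(d_e-y_j)t}\le p~.
\]
Expand the product of the terms $R_j=\underline R_j+(R_j-m_j)^+$ and keep its constant and linear parts:
\[
 \prod_jR_j\ge\prod_j\underline R_j+q\sum_j(R_j-m_j)^+~.
\]
Next, lower the factors of $\prod_jm_j$ to $\underline R_j$ one at a time:
\[
 \prod_j\underline R_j\ge\ee^{-d_et}-p\sum_j(m_j-R_j)^+~.
\]
Finally, since $R_j-m_j\ge\alpha_j-\beta_j$,
\[
 q(R_j-m_j)^+-p(m_j-R_j)^+=\min\{q(R_j-m_j),\,p(R_j-m_j)\}\ge q\alpha_j-p\beta_j~.
\]
Combining the last three displays proves the lemma. \qed

\end{document}
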